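\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H_N}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf A short proof of the comparison theorem\\ for large eigenvalue gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the four moment theorem of Landon, Lopatto, and Marcinek for the largest eigenvalue gaps of generalized Wigner matrices. The eigenvalues and the ordered gaps are smoothed by the same device, which is to invert a logistic counting function at a half-integer level. The argument applies to the $\ell$th largest gap for every $\ell$, and over any set of indices.
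\end{abstract}

\section{Introduction}

Universality of a local eigenvalue statistic of Wigner matrices is usually proved in two steps. A dynamical step, based on Dyson Brownian motion, treats matrices with a small Gaussian component. A comparison step then removes this component by showing that the statistic is sensitive only to the first four moments of the entries \cite{TV,EYY}. The comparison is made by Lindeberg's method \cite{Cha}, so it requires an approximation of the statistic whose derivatives in the matrix entries are under control.

For the largest gaps between consecutive eigenvalues there are two obstacles. Eigenvalues have large derivatives when they are close together, and selecting the $\ell$th largest of many gaps is not a smooth operation. Landon, Lopatto, and Marcinek \cite{LLM} overcame these by two separate constructions. They wrote each eigenvalue as an integral involving the counting function, which they smoothed using the Helffer--Sj\"ostrand formula and estimated using rigidity and eigenvector delocalization. They then approximated the $\ell$th largest gap by a difference of two free energies, with sums over sets of $\ell$ and of $\ell-1$ gaps. The result is a comparison theorem for bulk gaps, with $\ell$ at most a small power of the dimension $N$.

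We reprove this theorem by treating the two obstacles as one. An eigenvalue is an order statistic of the spectrum, just as the $\ell$th largest gap is an order statistic of the gaps. In both cases we replace the $i$th smallest of the numbers $y_1,\dots,y_n$ by the solution $q$ of
\begin{equation}\label{e:q}
\sum_{j=1}^n \sigma\Big(\frac{q-y_j}{\eta}\Big)=i-\frac12,
\qquad \sigma(u)=\frac1{1+e^{-u}}.
\end{equation}
The error is always at most $\eta\log (2n)$. To differentiate $q$ we must divide by $\sum_j\sigma'((q-y_j)/\eta)$. This sum is the variance of an integer-valued random variable with mean $i-\frac12$, so it is at least $\frac14$ wherever the $y_j$ lie. As a consequence the whole regularization is deterministic. Its estimates hold for every self-adjoint matrix, and there are no truncation errors to control.

For gaps over a fixed set of indices, the only facts about random matrices that we use are upper bounds on the resolvent entries and on the norm. The restrictions to the bulk and to small $\ell$ disappear. For gaps in a fixed interval we also use rigidity, and we need a weak Wegner estimate. In \cite{LLM} this estimate is drawn from fixed energy universality or from the analysis of Dyson Brownian motion. We prove it directly, by making one row of the matrix Gaussian.

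Several ingredients come from earlier work. The solution of \eqref{e:q} is the chemical potential of a free Fermi gas at temperature $\eta$. Inverting a smoothed counting function is also a classical way to estimate quantiles \cite{Nad}, and it underlies differentiable selection rules in machine learning \cite{AKK,LapSum}. In random matrix theory, Zhang \cite{Zha} used the logistic counting function, and bounded its derivatives in the entries by contour integration, in his work on single gaps and smallest gaps under higher moment matching. Our Section~\ref{s:ev} contains a variant of that bound. What we add is the half-integer level set as a regularized eigenvalue, and its second use for the gaps with bounds uniform in $\ell$. We have not found these in the literature. The regularization of \cite{LLM}, which has its origin in \cite{KY13}, was extended to the edge in \cite{BL} and is the one used in recent work such as \cite{Osm}.

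The largest gaps of the GUE were determined by Ben Arous and Bourgade \cite{BB} and by Feng and Wei \cite{FW}; see \cite{Char} for other unitary invariant ensembles. Bourgade \cite{Bou} proved universality of both the largest and the smallest gaps under a smoothness assumption on the entries. As in \cite{LLM}, no such assumption is made here.

Section~\ref{s:main} states the results and the estimates we quote. Section~\ref{s:index} proves the comparison over a set of indices, apart from one lemma on eigenvalues, which is proved in Section~\ref{s:ev}. Section~\ref{s:int} treats intervals.

\section{Main results}\label{s:main}

\subsection{The model}

Let $\HH$ be the real vector space of either real symmetric or complex Hermitian $N\times N$ matrices. Let $\V$ be its basis consisting of the matrices $e_ae_a^*$, the matrices $e_ae_b^*+e_be_a^*$ with $a<b$ and, in the complex case, the matrices $\ii(e_ae_b^*-e_be_a^*)$ with $a<b$. Then $|\V|\le N^2$, and each $V\in\V$ has at most two nonzero entries, of modulus one. We write $\partial_V$ for the derivative in the direction $V$.

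\begin{defn}\label{d:W}
A random matrix $H=\sum_{V\in\V}h_VV$ is a generalized Wigner matrix if its coordinates $h_V$ are independent and centered, and
\[
\sum_{a=1}^N\E|H_{ab}|^2=1,\qquad \E h_V^2\ge \frac{c_0}{N},\qquad \E|h_V|^p\le \frac{C_p}{N^{p/2}}
\]
for all $b$, $V$ and $p\in\mathbb N$, where $c_0,C_p>0$ do not depend on $N$.
\end{defn}

This is \cite[Definition 2.1]{LLM} written in real coordinates. Constants $C$ may depend on $c_0$, on the $C_p$, and on the fixed parameters $A,c,\kappa,\delta,\eps$ below, but on nothing else. We assume throughout that $N$ is large, which for our theorems only affects the value of $C$.

\begin{defn}
An event has overwhelming probability if for every $D>0$ it fails with probability at most $C_DN^{-D}$. Apart from $D$, the constant $C_D$ has the same dependencies as $C$.
\end{defn}

\subsection{Comparison theorems}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$. For $J\subset\{1,\dots,N-1\}$, let $\T_{\ell,J}(H)$ be the $\ell$th largest of the gaps $\lambda_{i+1}-\lambda_i$ with $i\in J$, or zero if $\ell>|J|$. For an interval $I$, let $\widehat\T_{\ell,I}(H)$ be the same quantity for the set $J=\{i<N:\lambda_i\in I\}$. For $S\colon\R\to\R$, put $\|S\|_\BL=\|S\|_\infty+\operatorname{Lip}(S)$.

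Given generalized Wigner matrices $H^{(v)}=\sum v_VV$ and $H^{(w)}=\sum w_VV$, we measure the mismatch of their moments by
\[
\Delta=\sum_{V\in\V}\sum_{k=1}^4\big|\E v_V^k-\E w_V^k\big|.
\]

\begin{thm}\label{t:four}
Fix $A>0$ and $c\in(0,1/2]$, and suppose that $\Delta\le AN^{-c}$. Then for all $\ell\ge1$, all $J\subset\{1,\dots,N-1\}$ and all bounded Lipschitz functions $S$,
\[
\big|\E S\big(N\T_{\ell,J}(H^{(v)})\big)-\E S\big(N\T_{\ell,J}(H^{(w)})\big)\big|\le C\|S\|_\BL N^{-c/12}.
\]
\end{thm}

This contains \cite[Theorem 2.3]{LLM}. The hypothesis there is that the mixed moments of each entry and its conjugate, up to total order four, agree to within $N^{-2-c}$. For large $N$ this forces the two symmetry classes to coincide. Expanding powers of the real and imaginary parts gives $\Delta\le4N^{-c}$, and we may decrease $c$ to $1/2$ if necessary. The normalization $N/\sqrt{\log N}$ of \cite{LLM} is obtained from the test function $S(\,\cdot\,/\sqrt{\log N})$, whose norm is at most $\|S\|_\infty+\|S'\|_\infty$.

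Next let $X_t=\sum x_V(t)V$ start from a generalized Wigner matrix $X_0$ and solve
\begin{equation}\label{e:OU}
dx_V=\frac{dB_V}{\sqrt N}-\frac{x_V}{2Ns_V}\,dt,\qquad s_V=\E\, x_V(0)^2,
\end{equation}
where the $B_V$ are standard Brownian motions, independent of each other and of $X_0$.

\begin{thm}\label{t:OU}
Fix $c\in(0,1/2]$ and let $0\le t\le N^{-1/2-c}$. Then the conclusion of Theorem~\ref{t:four} holds for the pair $X_0$, $X_t$.
\end{thm}

\begin{thm}\label{t:int}
Fix $\kappa>0$. For every interval $I\subset(-2+\kappa,2-\kappa)$, Theorems~\ref{t:four} and~\ref{t:OU} hold with $\widehat\T_{\ell,I}$ in place of $\T_{\ell,J}$ and $N^{-c/90}$ in place of $N^{-c/12}$.
\end{thm}

These contain the other two comparison results, \cite[Theorems 2.4 and 2.5]{LLM}.\footnote{In the arXiv text of \cite[Theorem 2.5]{LLM} the upper limit for $t$ is printed as $N^{1/2-\delta}$. We read this as $N^{-1/2-\delta}$, in agreement with its proof and with the discussion after its statement.} In \cite[Section 6]{LLM} the comparison theorems are combined with a relaxation estimate for Dyson Brownian motion to extend the limit laws of \cite{BB,FW} to complex Hermitian generalized Wigner matrices. That deduction is unchanged, and we do not repeat it.

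\subsection{Preliminaries}

Write $G(z)=(H-z)^{-1}$, and define $\gamma_i$ by $\frac1{2\pi}\int_{-2}^{\gamma_i}\sqrt{4-x^2}\,dx=i/N$. The following is the only result on random matrices that we quote.

\begin{thm}[{\cite[Theorems 2.3 and 7.6]{EKYY}}]\label{t:input}
Fix $\eps\in(0,1)$ and let $H$ be a generalized Wigner matrix. With overwhelming probability,
\begin{align}
\max_{a,b}|G_{ab}(E+\ii N^{-1+\eps})|&\le2 &&\text{for all } |E|\le10,\label{e:law}\\
|\lambda_i-\gamma_i|&\le N^{-2/3+\eps}\min(i,N+1-i)^{-1/3} &&\text{for all } i.\label{e:rig}
\end{align}
\end{thm}

The bound \eqref{e:law} is a weak form of the local semicircle law, since the Stieltjes transform of the semicircle has modulus at most one. Until Section~\ref{s:int} we use \eqref{e:rig} only to know that $\|H\|\le3$.

From now on $\delta\in(0,1/10]$ is fixed, and for any $H\in\HH$ we set
\[
\eta=N^{-1-\delta},\qquad \Gamma(H)=\sup_{E\in\R}\max_{a,b}|G_{ab}(E+\ii\eta)|\in(0,\eta^{-1}].
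\]
The next lemma is standard in Green function comparison arguments; compare \cite{EYY}.

\begin{lem}\label{l:G}
{\rm(a)} Fix $\eps\in(0,1)$. A generalized Wigner matrix satisfies $\Gamma(H)\le N^{\delta+\eps}$ with overwhelming probability.

{\rm(b)} If $H\in\HH$, $V\in\V$, and $x\in\R$ satisfies $4|x|\Gamma(H)\le1$, then $\Gamma(H+xV)\le2\Gamma(H)$.
\end{lem}

\begin{proof}
(a) For $|E|>10$ use $\|H\|\le3$. Otherwise let $z=E+\ii\eta$ and $z'=E+\ii\eta'$, with $\eta'=N^{-1+\eps/2}$. For real $\lambda$ we have $|\lambda-z|\ge(\eta/\eta')|\lambda-z'|$, and so
\[
\Big|\frac1{\lambda-z}-\frac1{\lambda-z'}\Big|\le\frac{\eta'}{\eta}\Im\frac1{\lambda-z'}.
\]
By the spectral theorem and Cauchy--Schwarz, $|G_{ab}(z)-G_{ab}(z')|\le N^{\delta+\eps/2}\max_d\Im G_{dd}(z')$. Now apply \eqref{e:law} at $z'$.

(b) The resolvent identity gives $\Gamma(H+xV)\le\Gamma(H)+2|x|\Gamma(H)\Gamma(H+xV)$.
\end{proof}

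\section{Largest gaps over a set of indices}\label{s:index}

We first smooth the order statistics, and then apply Lindeberg's method. For $y\in\R^n$ and $1\le i\le n$, let $q_i(y)$ be the solution of \eqref{e:q}. The left side of \eqref{e:q} increases from $0$ to $n$ with positive derivative, so $q_i$ is well defined and smooth. Since $\sigma'=\sigma(1-\sigma)$, each derivative of $\sigma$ is $\sigma'$ times a polynomial in $\sigma$. Hence, on the real line,
\begin{equation}\label{e:sigma}
|\sigma^{(k)}|\le C\sigma',\qquad 1\le k\le5.
\end{equation}

\begin{lem}\label{l:q}
If $y_{(i)}$ is the $i$th smallest coordinate of $y$, then
\[
|q_i(y)-y_{(i)}|\le\eta\log(2n),\qquad \sum_{j=1}^n\sigma'\Big(\frac{q_i(y)-y_j}{\eta}\Big)\ge\frac14.
\]
\end{lem}

\begin{proof}
At $q=y_{(i)}+\eta\log(2n)$ the left side of \eqref{e:q} is at least $i-\frac{i}{2n+1}>i-\frac12$. At $q=y_{(i)}-\eta\log(2n)$ it is at most $i-1+\frac n{2n+1}<i-\frac12$. This proves the first bound.

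For the second, consider a sum of independent Bernoulli variables with means $p_j=\sigma((q_i(y)-y_j)/\eta)$. It is an integer, so it always differs from its mean $i-\frac12$ by at least $\frac12$. Its variance $\sum_jp_j(1-p_j)$ is therefore at least $\frac14$.
\end{proof}

Derivatives of $q_i$ will be estimated by implicit differentiation, in the following form.

\begin{lem}\label{l:imp}
Let $\Phi(u,x)$ and $u(x)$ be smooth real functions such that $\Phi(u(x),x)$ is constant, and let $L,M>0$. Suppose that at the point $(u(0),0)$ we have $\partial_u\Phi>0$ and
\begin{equation}\label{e:imp}
|\partial_u^r\partial_x^s\Phi|\le ML^s\,\partial_u\Phi,\qquad 1\le r+s\le5.
\end{equation}
Then $|u^{(k)}(0)|\le C_ML^k$ for $1\le k\le5$, where $C_M$ depends only on $M$.
\end{lem}

\begin{proof}
After rescaling $x$ and $\Phi$, we may assume that $L=1$ and that $\partial_u\Phi=1$ at the given point. Differentiating $\Phi(u(x),x)$ a total of $k$ times expresses $u^{(k)}(0)$ as a universal polynomial in $u'(0),\dots,u^{(k-1)}(0)$ and the partial derivatives in \eqref{e:imp}. The claim follows by induction on $k$.
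\end{proof}

\begin{defn}
Let $K\ge1$. A function $F\colon\HH\to\R$ is $K$-regular if there is a smooth function $\widetilde F\colon\HH\to\R$ such that, for all $H\in\HH$, $V\in\V$ and $1\le k\le5$,
\[
|F(H)-\widetilde F(H)|\le K\eta,\qquad |\partial_V^k\widetilde F(H)|\le\eta\,\big(K\Gamma(H)\big)^k.
\]
\end{defn}

Constants are $K$-regular. If $F_1$ and $F_2$ are $K$-regular, then $F_1-F_2$ is $2K$-regular, and $\alpha F_1+\beta$ is $|\alpha|K$-regular for real $\alpha,\beta$ with $|\alpha|\ge1$. The next two lemmas are the two uses of \eqref{e:q}. The first is proved in Section~\ref{s:ev}.

\begin{lem}\label{l:ev}
Each eigenvalue $\lambda_i$ is $C\log N$-regular.
\end{lem}

\begin{lem}\label{l:order}
If $F_1,\dots,F_n$ are $K$-regular, then for each $i$ the $i$th smallest of them is $C(K+\log n)$-regular.
\end{lem}

\begin{proof}
We use the approximation $\widetilde F=q_i(\widetilde F_1,\dots,\widetilde F_n)$. Order statistics are $1$-Lipschitz for the maximum norm, so by Lemma~\ref{l:q} its error is at most $K\eta+\eta\log(2n)$. Fix $H$ and $V$, and put
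\[
\phi_j(x)=\widetilde F_j(H+xV)/\eta,\qquad \Phi(u,x)=\sum_j\sigma(u-\phi_j(x)),\qquad L=K\Gamma(H).
\]
Since $|\phi_j^{(k)}(0)|\le L^k$, the chain rule and \eqref{e:sigma} give, at $x=0$,
\[
|\partial_u^r\partial_x^s\,\sigma(u-\phi_j(x))|\le CL^s\sigma'(u-\phi_j(0)),\qquad1\le r+s\le5.
\]
Summing over $j$ yields \eqref{e:imp}. Now apply Lemma~\ref{l:imp} to $u(x)=\widetilde F(H+xV)/\eta$.
\end{proof}

It remains to show that regular functions obey a four moment theorem.

\begin{prop}\label{p:main}
Let $H^{(v)}$ and $H^{(w)}$ be generalized Wigner matrices. If $F$ is $K$-regular and $\|S\|_\BL\le1$, then
\[
\big|\E S\big(NF(H^{(v)})\big)-\E S\big(NF(H^{(w)})\big)\big|\le CKN^{-\delta}+CK^5N^{10\delta}(\Delta+N^{-1/2}).
\]
\end{prop}

We deduce this from a version of Lindeberg's argument. We use the interpolation of Knowles and Yin \cite{KY17}, which stays within Definition~\ref{d:W} even when the variances do not match exactly.

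\begin{lem}\label{l:lind}
Let $f\colon\HH\to[-1,1]$ be smooth and let $B\ge1$. Suppose that $|\partial_V^kf(H)|\le B$ for all $V\in\V$ and $1\le k\le5$ whenever $\Gamma(H)\le N^{2\delta}$. Then any two generalized Wigner matrices satisfy
\[
|\E f(H^{(v)})-\E f(H^{(w)})|\le CB(\Delta+N^{-1/2}).
\]
\end{lem}

\begin{proof}
For $\theta\in[0,1]$, let $H^\theta$ have independent coordinates $h^\theta_V$, whose laws are the mixtures of the laws of $v_V$ and $w_V$ with weights $1-\theta$ and $\theta$. This is a generalized Wigner matrix, with constants independent of $\theta$. Put $Q_V=H^\theta-h_V^\theta V$, and take $v_V,w_V$ independent of $Q_V$. By the product rule,
\begin{equation}\label{e:theta}
\frac d{d\theta}\E f(H^\theta)=\sum_{V\in\V}\E\big[f(Q_V+w_VV)-f(Q_V+v_VV)\big].
\end{equation}
With overwhelming probability, $\Gamma(H^\theta)\le N^{3\delta/2}$ by Lemma~\ref{l:G}(a), and $|h_V^\theta|\le N^{-1/4}$ by Markov's inequality. By Lemma~\ref{l:G}(b), the event $\mathcal A=\{\Gamma(Q_V)\le N^{2\delta}/2\}$ thus has overwhelming probability. Its complement contributes at most $CN^{-3}$ to the term $V$ of \eqref{e:theta}.

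On $\mathcal A$, let $P(x)$ be the Taylor polynomial of degree four of $f(Q_V+xV)$ at $x=0$. Its coefficients are bounded by $B$, and
\begin{equation}\label{e:taylor}
|f(Q_V+xV)-P(x)|\le B|x|^5+CB(N^{1/4}x)^{10}\qquad\text{for all }x\in\R.
\end{equation}
Indeed, for $|x|\le N^{-1/4}$ we have $\Gamma(Q_V+xV)\le N^{2\delta}$ by Lemma~\ref{l:G}(b), so Taylor's theorem applies. For larger $|x|$ we bound the left side by $CB(1+x^4)$.

At $x=v_V$ or $x=w_V$, the right side of \eqref{e:taylor} has expectation at most $CBN^{-5/2}$. Since $\mathcal A$ and $P$ depend only on $Q_V$, the term $V$ of \eqref{e:theta} is at most
\[
B\sum_{k=1}^4|\E v_V^k-\E w_V^k|+CBN^{-5/2}
\]
in absolute value. Sum over $V$ and integrate in $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $\Psi$ be the convolution of $u\mapsto S(N\eta u)$ with the standard Gaussian density. Then $|\Psi|\le1$, the first five derivatives of $\Psi$ are bounded by $C$, and $|\Psi(u)-S(N\eta u)|\le N\eta=N^{-\delta}$. Hence $f=\Psi(\widetilde F/\eta)$ satisfies
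\[
|f-S(NF)|\le(K+1)N^{-\delta},\qquad|\partial_V^kf|\le C(K\Gamma)^k\quad(1\le k\le5).
\]
Apply Lemma~\ref{l:lind} with $B=CK^5N^{10\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Take $\delta=c/11$. The gaps are $C\log N$-regular by Lemma~\ref{l:ev}. By Lemma~\ref{l:order} so is $\T_{\ell,J}$, with a larger $C$. Proposition~\ref{p:main} gives the bound $C\|S\|_\BL(\log N)^5N^{-c/11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:OU}]
By \eqref{e:OU}, $x_V(t)$ has the law of $\sqrt{1-\rho}\,x_V(0)+\sqrt{\rho s_V}\,Z$, where $Z$ is an independent standard Gaussian and $\rho=1-e^{-t/(Ns_V)}\le Ct$. So $X_t$ is a generalized Wigner matrix, uniformly in $t$. The first two moments of each coordinate are unchanged, and the third and fourth change by at most $CtN^{-3/2}$. Thus $\Delta\le CtN^{1/2}\le CN^{-c}$, and Theorem~\ref{t:four} applies.
\end{proof}

\section{Regularization of eigenvalues}\label{s:ev}

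\begin{proof}[Proof of Lemma~\ref{l:ev}]
Set $\widetilde\lambda_i=q_i(\lambda_1,\dots,\lambda_N)$. By Lemma~\ref{l:q}, $|\widetilde\lambda_i-\lambda_i|\le\eta\log(2N)$. The function $\tr\sigma(u-H/\eta)=\tr(1+e^{H/\eta-u})^{-1}$ is smooth in $(u,H)$, so $\widetilde\lambda_i$ is smooth on $\HH$ by the implicit function theorem. Fix $H$ and $V$, and put
\[
\Phi(u,x)=\tr\sigma\big(u-(H+xV)/\eta\big),\qquad u(x)=\widetilde\lambda_i(H+xV)/\eta.
\]
By Lemma~\ref{l:imp}, it suffices to check \eqref{e:imp} with $L=\Gamma(H)$ and an absolute constant $M$. For $s=0$ this follows from \eqref{e:sigma}.

Let $s\ge1$. Write $G_x(z)=(H+xV-z)^{-1}$, and let $\mathcal C$ be the positively oriented boundary of the strip $|\Im\zeta|\le1$. The poles of $\sigma$ are the odd multiples of $\pi\ii$, and the derivatives of $\sigma$ decay exponentially in this strip. Cauchy's formula therefore gives
\[
\partial_u^r\partial_x\Phi=-\frac1\eta\tr\Big[V\sigma^{(r+1)}\big(u-(H+xV)/\eta\big)\Big]
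=\frac1{2\pi\ii}\int_{\mathcal C}\sigma^{(r+1)}(u-\zeta)\tr\big[VG_x(\eta\zeta)\big]\,d\zeta.
\]
Differentiating further with $\partial_xG_x=-G_xVG_x$, we obtain
\[
\partial_u^r\partial_x^s\Phi=\frac{(-1)^{s-1}(s-1)!}{2\pi\ii}\int_{\mathcal C}\sigma^{(r+1)}(u-\zeta)\tr\big[(VG_x(\eta\zeta))^s\big]\,d\zeta.
\]
Since $V$ has at most two nonzero entries and $G(\bar z)=G(z)^*$, at $x=0$ the last trace is bounded by $(2\Gamma(H))^s$ on $\mathcal C$. The integral of $|\sigma^{(r+1)}(u-\zeta)|$ along $\mathcal C$ is finite and independent of $u\in\R$. Hence $|\partial_u^r\partial_x^s\Phi(u,0)|\le C\Gamma(H)^s$. By Lemma~\ref{l:q} we have $\partial_u\Phi(u(0),0)\ge\frac14$, and \eqref{e:imp} follows.
\end{proof}

This completes the proofs of Theorems~\ref{t:four} and~\ref{t:OU}.

\section{Extension to largest gaps over an interval}\label{s:int}

The statistic $\widehat\T_{\ell,I}$ may jump when an eigenvalue crosses an endpoint of $I$, so we first show that eigenvalues are unlikely to be very close to a given point. We use the Schur complement formula, as in the Wegner estimates for smooth entries of \cite{ESY,MS}. Smoothness is needed in only one row, and Lemma~\ref{l:lind} allows us to make that row Gaussian.

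We will use the following consequence of \eqref{e:rig}. For fixed $\kappa,\eps>0$, with overwhelming probability,
\begin{equation}\label{e:dense}
\text{every interval of length $N^{-1+\eps}$ in $[-2+\kappa/2,\,2-\kappa/2]$ contains an eigenvalue.}
\end{equation}

\begin{lem}\label{l:weg}
Fix $\kappa>0$ and $\delta\in(0,1/40]$. If $H$ is a generalized Wigner matrix and $|E|\le2-\kappa$, then
\[
\PP\big(\min_i|\lambda_i-E|\le N^{-1-\delta}\big)\le CN^{-\delta/3}.
\]
\end{lem}

\begin{proof}
Let $z=E+\ii\eta$, $\eps=\delta/9$ and $Y_a(H)=N^{-\delta}\Im G_{aa}(z)$. If an eigenvalue lies within $\eta$ of $E$, then $\sum_aY_a\ge N/2$. With overwhelming probability $\max_aY_a\le N^\eps$, by Lemma~\ref{l:G}(a). When both hold, at least $N^{1-\eps}/4$ of the $Y_a$ are at least $1/4$. By Markov's inequality it therefore suffices to prove, for each $a$, that
\begin{equation}\label{e:Y}
\PP(Y_a(H)\ge1/4)\le CN^{-4\delta/9}.
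\end{equation}

Form a generalized Wigner matrix $H'$ by replacing the coordinates in row and column $a$ of $H$ with independent centered Gaussians of the same variances. At most $2N$ coordinates change, so this pair has $\Delta\le CN^{-1/2}$. Fix a smooth function $\chi$ with $\mathbf 1_{[1/4,\infty)}\le\chi\le\mathbf 1_{[1/8,\infty)}$. Where $\Gamma\le N^{2\delta}$, we have $|\partial_V^kY_a|\le CN^{-\delta}\Gamma^{k+1}\le CN^{3k\delta}$ for $1\le k\le5$. Lemma~\ref{l:lind}, applied to $\chi(Y_a)$, gives
\begin{equation}\label{e:swap}
\PP(Y_a(H)\ge1/4)\le\PP\big(|1/G'_{aa}(z)|\le8N^{-\delta}\big)+CN^{15\delta-1/2},
\end{equation}
where $G'$ is the resolvent of $H'$. The last term is at most $CN^{-4\delta/9}$.

Let $(\mu_j,\psi_j)$ be orthonormal eigenpairs of the minor obtained by deleting row and column $a$ of $H'$, with $\psi_j$ real in the real case. Let $h$ be column $a$ of $H'$ without its diagonal entry. The Schur complement formula reads
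\[
\frac1{G'_{aa}(z)}=H'_{aa}-z-\sum_j\frac{|\langle\psi_j,h\rangle|^2}{\mu_j-z}.
\]
Let $\mu_m$ be an eigenvalue of the minor closest to $E$. By interlacing and \eqref{e:dense}, applied to $H'$ with $\eps/2$, we have $N|\mu_m-z|\le N^\eps$ with overwhelming probability. Condition on a minor with this property.

The real coordinates of $h$ are independent Gaussians of variance at least $c_0/N$. We may thus write $h=h^0+\sqrt{c_0/N}\,Z$, where $Z$ is independent of everything else and has independent standard Gaussian real coordinates. The law of $Z$ is the same in the basis $(\psi_j)$. Condition further on $H'_{aa}$, on $h^0$, and on all real coordinates of $Z$ in this basis except $\Re\langle\psi_m,Z\rangle$. Then $\xi=\sqrt N\Re\langle\psi_m,h\rangle$ is Gaussian with variance $c_0$, and
\[
\frac1{G'_{aa}(z)}=W-\frac{\xi^2}{N(\mu_m-z)}
\]
for a constant $W\in\mathbb C$. The event on the right of \eqref{e:swap} confines $\xi^2$ to an interval of length $16N^{\eps-\delta}$. It therefore confines $\xi$ to a set of measure at most $8N^{(\eps-\delta)/2}=8N^{-4\delta/9}$. Since $\xi$ has a bounded density, \eqref{e:Y} follows.
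\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:int}]
We saw that $\Delta\le CN^{-c}$ in the setting of Theorem~\ref{t:OU}, so it is enough to treat that of Theorem~\ref{t:four}. We may assume that $\ell<N$ and $\|S\|_\BL\le1$. Let $E_-\le E_+$ be the endpoints of $I$, and take $\omega=c/26$ and $\delta=2\omega$. For $i<N$ define
\[
F_i=\min\big\{\lambda_{i+1}-\lambda_i,\ N^\omega(\lambda_i-E_-),\ N^\omega(E_+-\lambda_i)\big\},
\]
and let $F$ be the maximum of $0$ and the $\ell$th largest of the $F_i$. By Lemma~\ref{l:ev} and three applications of Lemma~\ref{l:order}, $F$ is $CN^\omega\log N$-regular. Proposition~\ref{p:main} shows that the two expectations of $S(NF)$ differ by at most $C(\log N)^5N^{-\omega}$.

Now apply Lemma~\ref{l:weg} with $c/30$ in place of $\delta$, and \eqref{e:dense} with $\eps=\omega-c/30>0$. For either ensemble, outside an event of probability $CN^{-c/90}$, no eigenvalue lies within $N^{-1-c/30}$ of $E_\pm$, and every gap with $\lambda_i\in I$ is at most $N^{\omega-1-c/30}$. In that case $F_i=\lambda_{i+1}-\lambda_i$ when $\lambda_i\in I$, and $F_i<0$ otherwise. Hence $F=\widehat\T_{\ell,I}$ with probability at least $1-CN^{-c/90}$, which proves the theorem.
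\end{proof}

\end{document}
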